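\documentclass{article}

\usepackage[a4paper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\CQ}{\mathcal{CQ}}
\newcommand{\II}{\mathcal I}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\diag}{diag}

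\title{Equations of complete quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the minimal generators of the prime ideal of the variety of complete quadrics in every dimension, solving a problem of Brysiewicz, Fevola and Sturmfels. Contrary to their expectation, linear forms and quadrics suffice. We deduce that the algebras generated by the minors of a fixed size of a generic symmetric matrix are quadratic, as are the section rings of all nef line bundles on complete quadrics. We find the minimal equations of the variety of Chow forms of quadrics of any dimension in any projective space. We also show that the algebras of symmetric minors are in general not Koszul.
\end{abstract}

\textbf{\textit{Keywords:}} variety of complete quadrics, relations between minors, Rees algebra, Chow form, skew Howe duality

\textbf{\textit{MSC Classes:}} 14M27, 14M12, 13A50, 13A30, 14C05

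\section{Introduction}
Complete quadrics have been a basic tool of enumerative geometry since Chasles and Schubert \cite{Schubert}. They are the model example of a wonderful compactification \cite{DCP}, they arise as a quotient of the Lagrangian Grassmannian \cite{Thaddeus}, and they govern degree computations in statistics and optimization \cite{MMMSV}. Their intersection theory is well understood. Much less is known about their equations. \\

Finding these equations amounts to finding the relations between the minors of a symmetric matrix. For the maximal minors of a generic matrix the answer is given by the Pl\"ucker quadrics. Smaller minors behave differently: Bruns \cite{Bruns} found a minimal cubic relation between the $2$-minors of a generic $3\times 4$ matrix. Bruns, Conca and Varbaro \cite{BCV} constructed minimal cubic relations for minors of every size $t\geq 2$, and conjectured that no higher degree is needed. The case $t=2$ was proved in \cite{HPPRS}. In this paper we show that for symmetric matrices there are no minimal relations of degree three or more, even when minors of all sizes are considered together.

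\subsection{The ideal of complete quadrics}
Let $V$ be a complex vector space with a basis $e_1,\dots,e_n$. We identify $S^2V$ with the space of symmetric matrices. The variety of complete quadrics
\[
\CQ(V)\subset \prod_{t=1}^{n-1}\PP\big(S^2(\ext^tV)\big)
\]
is the closure of the set of points $(X,\ext^2X,\dots,\ext^{n-1}X)$ with $X\in S^2V$ invertible. We write $x_{I,J}=x_{J,I}$ for the coordinates on the $t$-th factor. Here $I,J$ are sequences of length $t$ in $\{1,\dots,n\}$, and $x_{I,J}$ is alternating in each of them. Let $\II_n$ be the multihomogeneous prime ideal of $\CQ(V)$.

De Concini and Procesi \cite{DCP} computed the sections of line bundles on $\CQ(V)$, and Chiriv\`i and Maffei \cite{CM2} proved projective normality. The straightening relations of \cite{CM1} describe the Cox ring. They involve extra variables for the boundary divisors, which have to be eliminated to obtain $\II_n$.

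Brysiewicz, Fevola and Sturmfels \cite[Theorem 3.1]{BFS} found by computer that $\II_4$ is minimally generated by one linear form and $163$ quadrics. At the end of \cite[Section 3]{BFS} they ask for the minimal generators of $\II_n$ for $n\geq 5$. In view of \cite{BCV}, they expected that generators of degree greater than two would be needed. We are not aware of a published answer for any $n\geq5$. \\

Our equations come in two families. Let $I=(i_0,\dots,i_s)$, let $J$ have length $s-1$, and let $K=(k_1,\dots,k_t)$ and $H=(h_1,\dots,h_t)$. We write $I\setminus i_p$ for $I$ with the entry $i_p$ deleted, $kJ$ for $J$ with $k$ put in front, and $K[q\to i]$ for $K$ with $k_q$ replaced by $i$. The first family consists of the classical linear relations of Kronecker,
\begin{equation}\label{eq:L}
\sum_{p=0}^s(-1)^p\,x_{I\setminus i_p,\;i_pJ}.
\end{equation}
The second consists of the quadrics
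\begin{equation}\label{eq:Q}
\sum_{p=0}^s\sum_{q=1}^t(-1)^p\Big(x_{I\setminus i_p,\;k_qJ}\cdot x_{K[q\to i_p],\;H}+x_{I\setminus i_p,\;h_qJ}\cdot x_{K,\;H[q\to i_p]}\Big).
\end{equation}
For a partition $\nu$, let $V_\nu$ be the irreducible polynomial representation of $\GL(V)$ whose Young diagram has \emph{columns} of lengths $\nu_1,\nu_2,\dots$. Thus $V_{(t)}=\ext^tV$, and $V_\nu=0$ if $\nu_1>n$. Our main result is the following.

\begin{theorem}[Theorems \ref{t:generation} and \ref{t:minimal}]
For every $n$, the ideal $\II_n$ is generated by the linear forms \eqref{eq:L} and the quadrics \eqref{eq:Q}. Its minimal generators form the following representations, each taken once:
\begin{enumerate}
\item linear forms on the $t$-th factor: $V^*_{(t+a,\,t-a)}$ with $2\leq a\leq t$ and $a$ even,
\item quadrics on the factors $s\geq t$: $V^*_{(s+a,\,s+b,\,t-b,\,t-a)}$ with $0\leq b<a\leq t$, where $a-b$ is required to be even if $s=t$.
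\end{enumerate}
\end{theorem}

\subsection{Algebras of minors and Chow forms}
Let $A_t$ be the algebra generated by the $t$-minors of a generic symmetric $n\times n$ matrix, graded so that the minors have degree one. For $t=2$ the map $X\mapsto\ext^2X$ is the Gauss equation of a Euclidean hypersurface. The relations of $A_2$ are therefore the polynomial identities satisfied by curvature tensors of hypersurfaces, a subject that goes back to Thomas \cite{Thomas}. For $n=4$, B\"urgisser, Kohn, Lairez and Sturmfels \cite{BKLS} computed that $A_2$ is defined by $20$ quadrics. We call a graded algebra \emph{quadratic} if it is generated in degree one and its relations are generated in degree at most two.

\begin{corollary}[Corollaries \ref{c:rees} and \ref{c:nef}]
All the algebras $A_t$, the Rees algebras of the ideals of minors of a generic symmetric matrix, and the section rings of all nef line bundles on $\CQ(V)$ are quadratic.
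\end{corollary}

Linearity stops at this step. For $2\leq t\leq n-2$, the quadrics defining $A_t$ have a minimal syzygy that is not linear, and $A_t$ is not Koszul (Proposition \ref{p:koszul}). \\

The Chow variety of cycles of degree two in $\PP^3$ and dimension one has two components, parametrizing conics and pairs of lines. It was computed in \cite{BKLS} that the first is defined by $21$ quadrics and $35$ cubics, and cycles of degree two in $\PP^4$ were proposed there as a next case. We treat the component of irreducible cycles in every dimension. We do not consider the other component.

\begin{theorem}[Theorem \ref{t:chow}]
Let $1\leq t\leq n-2$. The prime ideal of the variety of Chow forms of $(t-1)$-dimensional quadrics in $\PP(V)$ is minimally generated by the quadrics $V^*_{(t+a,\,t+b,\,t-b,\,t-a)}$, where $0\leq b\leq a\leq t$, $a\geq2$ and $a-b$ is even, together with one irreducible representation of cubics.
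\end{theorem}

\subsection{Outline of the proof}
As in \cite{BCV}, we pass from symmetric powers to tensor products. A functional on products of $d$ minors is then a vector in $\ext(V\otimes\CC^{2d})$, and the relations \eqref{eq:L} and \eqref{eq:Q} become elements of the enveloping algebra of $\gl_{2d}$. We show that a vector is killed by these elements exactly when it admits an \emph{exchange}, which replaces two sizes $s\geq t$ by $s+1$ and $t-1$. The central step, Proposition \ref{p:three}, says that the exchanged vector is again killed by all the relations. We can then move up in the dominance order until we reach a highest weight vector, where the statement is evident. The central step needs one cubic operator. For symmetric matrices this operator is a commutator of two quadratic ones, and this is why no cubic generators appear.

\tableofcontents

\section{Preliminaries}

\subsection{The exterior algebra}
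Here we fix notation and recall the facts from representation theory that we need. Fix $d\geq1$ and let $\Lambda=\ext(V\otimes\CC^{2d})$, with generators $\xi_{\alpha p}$ for $1\leq\alpha\leq n$ and $1\leq p\leq 2d$. Let $\partial_{\alpha p}$ be the odd derivation dual to $\xi_{\alpha p}$. The operators
\[
E_{pq}=\sum_{\alpha}\xi_{\alpha p}\partial_{\alpha q}
\]
are derivations of $\Lambda$. They commute with $\GL(V)$ and define an action of $\gl_{2d}$:
\[
[E_{pq},E_{p'q'}]=\delta_{qp'}E_{pq'}-\delta_{pq'}E_{p'q}.
\]
For the Hermitian product in which the monomials are orthonormal, $E_{qp}$ is the adjoint of $E_{pq}$. In particular, $E_{qp}E_{pq}$ is positive semidefinite.

Skew Howe duality \cite[Theorem 4.1.1]{Howe} is the decomposition
\begin{equation}\label{eq:howe}
\Lambda=\bigoplus_\nu V_\nu\otimes U_\nu .
\end{equation}
The sum is over partitions $\nu$ with at most $2d$ parts and $\nu_1\leq n$, and $U_\nu$ is the irreducible $\gl_{2d}$-module of highest weight $\nu$.

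\begin{lemma}\label{l:injective}
Let $u\in\Lambda$ satisfy $E_{pp}u=m_pu$ and $E_{qq}u=m_qu$ with $m_q>m_p$. If $E_{pq}u=0$, then $u=0$.
\end{lemma}
\begin{proof}
Otherwise $u$ would be a highest weight vector of negative weight $m_p-m_q$ in a finite-dimensional $\sll_2$-module.
\end{proof}

We divide the indices into \emph{blocks} $\Pi_i=\{2i-1,2i\}$ for $1\leq i\leq d$. For an index $p$, let $\bar p$ be the other index in its block, and put $\varepsilon_p=(-1)^{p-1}$. For $\mu=(t_1,\dots,t_d)\in\ZZ^d$ put $\mu^{(2)}=(t_1,t_1,\dots,t_d,t_d)$. The weight space of weight $\mu^{(2)}$ is
\[
\Lambda_\mu=\bigotimes_{i=1}^d\big(\ext^{t_i}V\otimes\ext^{t_i}V\big).
\]
It is zero unless $0\leq t_i\leq n$ for all $i$. We write $\mu^{ij}$ for the sequence obtained from $\mu$ by replacing $t_i,t_j$ with $t_i+1,t_j-1$.

\begin{definition}
For $i\neq j$ let $D_{ij}=\sum_{b\in\Pi_j}E_{2i-1,b}E_{b,2i}$. We define
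\begin{align*}
N_\mu&=\{v\in\Lambda_\mu\colon E_{2i-1,2i}\,v=0\text{ for all }i\},\\
Z_\mu&=\{v\in N_\mu\colon D_{ij}v=0\text{ for all }i\neq j\}.
\end{align*}
\end{definition}

A vector $v\in N_\mu$ is a highest weight vector of weight zero for the copy of $\sll_2$ attached to each block. Hence it is invariant under these subalgebras, that is,
\begin{equation}\label{eq:invariant}
E_{pq}v=\delta_{pq}t_iv\qquad\text{for }p,q\in\Pi_i.
\end{equation}
All our constructions are compatible with permutations of the blocks, and we often renumber the blocks without comment.

\subsection{Minors and their relations}
We now express the relations and the minors in terms of $\Lambda$. For a sequence $I$, let $\xi_{I,p}$ be the ordered product of the $\xi_{ip}$ with $i\in I$. For $v\in\Lambda_\mu$, let $v(I_1,J_1;\dots;I_d,J_d)$ be the coefficient of $\xi_{I_1,1}\xi_{J_1,2}\cdots\xi_{I_d,2d-1}\xi_{J_d,2d}$ in $v$. We regard it as an alternating function of each sequence.

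\begin{lemma}\label{l:coordinates}
A vector $v\in\Lambda_\mu$ lies in $Z_\mu$ if and only if its coordinates satisfy \eqref{eq:L} in each block and \eqref{eq:Q} in each ordered pair of distinct blocks, the indices in the other blocks being fixed.
\end{lemma}
\begin{proof}
Consider the blocks $1,2$ and put $s=t_1$. We have
\[
(\xi_{\alpha1}\partial_{\beta2}v)(I,J;\dots)=\sum_{p\colon i_p=\alpha}(-1)^{p+s}\,v(I\setminus i_p,\beta J;\dots).
\]
Summing over $\alpha=\beta$ shows that the coordinates of $E_{12}v$ are the expressions \eqref{eq:L}, up to sign. Next, the anticommutation relations give
\[
D_{12}=2E_{12}-\sum_{\alpha,\beta}(\xi_{\alpha1}\partial_{\beta2})(\xi_{\beta3}\partial_{\alpha3}+\xi_{\beta4}\partial_{\alpha4}).
\]
The coordinate of $\xi_{\beta3}\partial_{\alpha3}v$ with indices $K,H$ in the second block is the sum, over all $q$ with $k_q=\beta$, of the coordinates of $v$ with indices $K[q\to\alpha],H$. The operator $\xi_{\beta4}\partial_{\alpha4}$ acts on $H$ in the same way. So the coordinates of $(D_{12}-2E_{12})v$ are the expressions \eqref{eq:Q}, up to sign.
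\end{proof}

For a symmetric matrix $X$, put $\theta_{pq}=\sum_{\alpha,\beta}X_{\alpha\beta}\,\xi_{\alpha p}\xi_{\beta q}$. These elements are central in $\Lambda$, and the symmetry of $X$ gives $\theta_{pq}=-\theta_{qp}$. Write $\theta_i=\theta_{2i-1,2i}$.

\begin{definition}
Let $w_\mu(X)=\prod_{i=1}^d\theta_i^{t_i}/t_i!$, understood as zero if some $t_i$ is negative. Let $W_\mu\subset\Lambda_\mu$ be the span of the vectors $w_\mu(X)$ for $X\in S^2V$.
\end{definition}

Expanding the power, we find
\[
\frac{\theta_i^{\,t}}{t!}=(-1)^{\binom t2}\sum_{I,J}\det (X_{I,J})\,\xi_{I,2i-1}\xi_{J,2i},
\]
where $I,J$ run over increasing sequences of length $t$. Thus the coordinates of $w_\mu(X)$ are the products of minors of sizes $t_1,\dots,t_d$, up to a common sign. The dual space $W_\mu^*$ is the span of these products in the polynomial ring $\CC[X]$.

\begin{lemma}\label{l:minors}
We have $w_\mu(X)\in N_\mu$. Moreover, for $i\neq j$, $a\in\Pi_i$ and $b\in\Pi_j$,
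\[
E_{ab}\,w_\mu(X)=\varepsilon_a\varepsilon_bE_{\bar b\bar a}\,w_{\mu^{ij}}(X).
\]
\end{lemma}
\begin{proof}
The first claim follows from $E_{2i-1,2i}\theta_i=\theta_{2i-1,2i-1}=0$. Since $\theta_j=\varepsilon_b\theta_{b\bar b}$ and $\theta_i=\varepsilon_a\theta_{a\bar a}$, we have $E_{ab}\theta_j=\varepsilon_b\theta_{a\bar b}$ and $E_{\bar b\bar a}\theta_i=\varepsilon_a\theta_{a\bar b}$. So both sides of the identity equal $\varepsilon_b\theta_{a\bar b}\,w_{\kappa}(X)$, where $\kappa$ is obtained from $\mu$ by lowering $t_j$ by one.
\end{proof}

\section{Characterisation of products of minors}

The goal of this section is the equality $Z_\mu=W_\mu$. We first study two blocks, then three, and finally deduce the general case by induction.

\subsection{Two blocks}

\begin{lemma}\label{l:two}
Let $v\in N_\mu$ and let $i\neq j$ satisfy $t_i\geq t_j$. The following conditions are equivalent:
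\begin{enumerate}
\item\label{two:a} $D_{ij}v=0$,
\item\label{two:b} $D_{ji}v=0$,
\item\label{two:c} there is a vector $v'\in N_{\mu^{ij}}$ such that
\begin{equation}\label{eq:exchange}
E_{ab}v=\varepsilon_a\varepsilon_bE_{\bar b\bar a}v'\qquad\text{for all }a\in\Pi_i,\ b\in\Pi_j.
\end{equation}
\end{enumerate}
In this case $v'$ is unique, and $D_{ij}v'=D_{ji}v'=0$.
\end{lemma}
\begin{proof}
Assume $(i,j)=(1,2)$ and put $k=t_1-t_2\geq0$. Throughout, $a,a'\in\{1,2\}$ and $b,b'\in\{3,4\}$. Consider the $2\times2$ matrices of operators $B=(E_{ab})$ and $C=(E_{ba})$, which we apply to vectors entrywise. The entries of $B$ commute with one another, and so do the entries of $C$. We have $D_{12}=(BC)_{12}$ and $D_{21}=(CB)_{34}$. Equation \eqref{eq:exchange} can be written in either of the forms
\begin{equation}\label{eq:matrix}
Bv=(\adj C)v',\qquad Cv'=(\adj B)v.
\end{equation}
Since $t_1+1>t_2-1$, the second form and Lemma \ref{l:injective} show that $v'$ is unique.

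Assume condition \ref{two:c}. Then $D_{21}v=(C\adj C)_{34}v'=0$, and
\[
D_{12}v=\sum_bE_{b2}E_{1b}v+2E_{12}v=\sum_bE_{b2}(\adj C)_{1b}v'=0.
\]
This computation does not use the inequality $t_1\geq t_2$. By the second form of \eqref{eq:matrix} it applies also to $v'$, and gives $D_{12}v'=D_{21}v'=0$.

For the converse, let $N'\subset N_\mu$ be the kernel of $D_{12}$ or the kernel of $D_{21}$. Put $\beta=\frac12\tr(BC)$ and $\Delta=\det B$. We first claim that
\begin{equation}\label{eq:DeltaC}
\Delta Cu=(\adj B)\beta u\qquad\text{for }u\in N'.
\end{equation}
Suppose $D_{12}u=0$. By \eqref{eq:invariant}, the iterated commutators of $(BC)_{12}$ with $E_{21}$ also kill $u$. These are $(BC)_{22}-(BC)_{11}$ and $-2(BC)_{21}$. Hence $(BC)_{aa'}u=\delta_{aa'}\beta u$, and \eqref{eq:DeltaC} follows from $\Delta C=(\adj B)BC$. Suppose instead that $D_{21}u=0$. In the same way $CBu$ is a scalar matrix. Hence so is the matrix with entries
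\[
\sum_{a'}E_{a'b'}E_{ba'}u=(CB)_{bb'}u+2k\delta_{bb'}u .
\]
Its trace is $2\beta u$, so these entries equal $\delta_{bb'}\beta u$. Therefore
\[
\Delta E_{ba}u=\sum_{a',b'}(\adj B)_{b'a}E_{a'b'}E_{ba'}u=(\adj B)_{ba}\beta u,
\]
which proves \eqref{eq:DeltaC} in this case too.

Next, from $\Delta=E_{24}E_{13}-E_{23}E_{14}$ we obtain the Capelli-type identity
\[
[E_{31},\Delta]=E_{24}(E_{33}-E_{11}+1)+E_{14}E_{21}-E_{23}E_{34}.
\]
So $[E_{31},\Delta]u=(1-k)E_{24}u$ for $u\in N_\mu$. The other three entries of $C$ are handled by interchanging $1$ with $2$ or $3$ with $4$, each of which changes the sign of $\Delta$. Together with \eqref{eq:DeltaC} this gives
\begin{equation}\label{eq:CDelta}
C\Delta u=(\adj B)(\beta+1-k)u\qquad\text{for }u\in N'.
\end{equation}

On $N_\mu$ we have $\tr(BC)-\tr(CB)=4k$. As $\tr(CB)$ is positive semidefinite, the eigenvalues of $\beta$ on $N_\mu$ are at least $2k$. Moreover, the Casimir element $\sum_{p,q\leq4}E_{pq}E_{qp}$ of $\gl_4$ preserves $N'$ and acts on it as $4\beta+2t_1^2+2t_2^2-4k$. Thus $\beta+1-k$ is an automorphism of $N'$. Given $v\in N'$, put $v'=\Delta(\beta+1-k)^{-1}v$. The operator $\Delta$ commutes with every $E_{2l-1,2l}$, so $v'\in N_{\mu^{12}}$. Finally, \eqref{eq:CDelta} gives $Cv'=(\adj B)v$.
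\end{proof}

\begin{definition}
For $i\neq j$ with $t_i\geq t_j$, the exchange map $T_{ij}\colon Z_\mu\to N_{\mu^{ij}}$ sends $v$ to the vector $v'$ of Lemma \ref{l:two}.
\end{definition}

By uniqueness, $T_{ij}$ is linear and $\GL(V)$-equivariant. Lemmas \ref{l:minors} and \ref{l:two} imply that
\begin{equation}\label{eq:onto}
W_\mu\subset Z_\mu\qquad\text{and}\qquad T_{ij}(W_\mu)=W_{\mu^{ij}}.
\end{equation}

\subsection{Three blocks}
In this subsection the indices $p,q$ range over $\{1,2,3,4\}$, and $a\in\Pi_1$, $b\in\Pi_2$, $c\in\Pi_3$. The operators $Q_{pq}=E_{5q}E_{p6}$ transform under $\gl_4$ like the matrix units:
\begin{equation}\label{eq:Qcomm}
[E_{pq},Q_{p'q'}]=\delta_{qp'}Q_{pq'}-\delta_{pq'}Q_{p'q}.
\end{equation}
Note that $D_{31}=Q_{11}+Q_{22}$ and $D_{32}=Q_{33}+Q_{44}$. It follows from \eqref{eq:Qcomm} that the operators
\[
D_{31}+D_{32}\qquad\text{and}\qquad Y=\sum_{p,q}Q_{pq}E_{qp}
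\]
commute with $\gl_4$. We begin by showing that the cubic operator $Y$ imposes no new condition. The commutator below is an instance of the Yangian relations in Olshanski's centralizer construction, see \cite[Chapter 8]{Molev}. We compute it directly.

\begin{lemma}\label{l:cubic}
If $v\in Z_\mu$, then $Yv=0$.
\end{lemma}
\begin{proof}
Put $G_{cc'}=\sum_pE_{cp}E_{pc'}$ and $G=G_{56}=D_{31}+D_{32}$. The vector $v$ is killed by $G$ and $E_{65}$, hence also by $[E_{65},G]=G_{66}-G_{55}$. We have
\begin{align*}
[E_{5p},G]&=E_{5p}E_{56},& [E_{p5},G]&=\sum_qE_{pq}E_{q6}-E_{p6}E_{55},\\
[E_{p6},G]&=-E_{p6}E_{56},& [E_{6p},G]&=E_{5p}E_{66}-\sum_qE_{5q}E_{qp}.
\end{align*}
Let $Y'=\sum_{p,q}E_{5q}E_{qp}E_{p6}=Y+4G$. The four formulas give
\begin{align*}
[G_{55},G]&=Y'-G(E_{55}+1)+G_{55}E_{56},\\
[G_{66},G]&=-Y'+G(E_{66}-1)-G_{66}E_{56}.
\end{align*}
Since $v$ is a weight vector killed by $G$ and $E_{56}$, we get $0=[G_{55}-G_{66},G]v=2Y'v=2Yv$.
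\end{proof}

\begin{proposition}\label{p:three}
If $i\neq j$ and $t_i\geq t_j$, then $T_{ij}(Z_\mu)\subset Z_{\mu^{ij}}$.
\end{proposition}
\begin{proof}
Assume $(i,j)=(1,2)$. Let $k=t_1-t_2$, $v\in Z_\mu$ and $v'=T_{12}v$. Suppose that an operator $F$ commutes with $\gl_4$ and kills $v$. Then $CFv'=(\adj B)Fv=0$ by \eqref{eq:matrix}, so $Fv'=0$ by Lemma \ref{l:injective}. This applies to $D_{lm}$ for $l,m\geq3$. The operators $D_{12}$ and $D_{21}$ kill $v'$ by Lemma \ref{l:two}.

It remains to treat the pairs formed by one of the first two blocks and another block, which we may take to be the third. By the equivalence of conditions \ref{two:a} and \ref{two:b} in Lemma \ref{l:two}, it is enough to show that $D_{31}v'=D_{32}v'=0$. The observation above and Lemma \ref{l:cubic} give
\[
(D_{31}+D_{32})v'=0,\qquad Yv'=0.
\]
Put $u=D_{31}v'=-D_{32}v'$. By \eqref{eq:invariant}, the terms of $Yv'$ with $p,q$ in the same block add up to $(t_1+1)u-(t_2-1)u$. Hence
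\begin{equation}\label{eq:Y}
\sum_{a,b}(Q_{ab}E_{ba}+Q_{ba}E_{ab})v'=-(k+2)u.
\end{equation}
By \eqref{eq:Qcomm} we have $[E_{ba},D_{31}]=Q_{ba}$ and $[D_{31},E_{ab}]=Q_{ab}$. Using $E_{ba}v'=\varepsilon_a\varepsilon_bE_{\bar a\bar b}v$ and $D_{31}v=0$, we find
\[
E_{ba}u=Q_{ba}v'+\varepsilon_a\varepsilon_bD_{31}E_{\bar a\bar b}v=Q_{ba}v'+\varepsilon_a\varepsilon_bQ_{\bar a\bar b}v.
\]
Now apply $E_{ab}$. It commutes with $Q_{\bar a\bar b}$, and $[E_{ab},Q_{ba}]=Q_{aa}-Q_{bb}$. Thus \eqref{eq:exchange} gives
\[
E_{ab}E_{ba}u=\big(Q_{ba}E_{ab}+Q_{aa}-Q_{bb}+Q_{\bar a\bar b}E_{\bar b\bar a}\big)v'.
\]
Summing over $a,b$ and using \eqref{eq:Y}, we obtain
\[
\sum_{a,b}E_{ab}E_{ba}u=-(k+2)u+4u=(2-k)u.
\]
On the other hand, $[E_{ab},E_{ba}]u=(E_{aa}-E_{bb})u=(k+2)u$ for each of the four pairs $(a,b)$. Therefore
\[
\sum_{a,b}E_{ba}E_{ab}u=-(5k+6)u.
\]
The operator on the left is positive semidefinite and $k\geq0$, so $u=0$.
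\end{proof}

We also need to understand the kernels of the exchange maps. We call a vector \emph{$(i,j)$-highest} if it is killed by all matrix units whose first index is in $\Pi_i$ and whose second index is in $\Pi_j$. By \eqref{eq:exchange}, every vector in the kernel of $T_{ij}$ is $(i,j)$-highest.

\begin{lemma}\label{l:highest}
Let $v\in Z_\mu$, and let $i,j,l$ be distinct with $t_i\geq t_j\geq t_l$. If $v$ is $(i,j)$-highest or $(j,l)$-highest, then it is $(i,l)$-highest.
\end{lemma}
\begin{proof}
Assume $(i,j,l)=(1,2,3)$. Suppose first that $v$ is $(1,2)$-highest, and let $v''=T_{23}v$, so that $E_{bc}v=\pm E_{\bar c\bar b}v''$. The operator $E_{a\bar b}$ commutes with $E_{bc}$ and $E_{\bar c\bar b}$, and it kills $v$. Hence $E_{\bar c\bar b}E_{a\bar b}v''=0$. The vector $E_{a\bar b}v''$ has weight $t_2$ at the index $\bar b$ and weight $t_3-1$ at $\bar c$, so it vanishes by Lemma \ref{l:injective}. Thus $v''$ is $(1,2)$-highest, and
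\[
E_{ac}v=[E_{ab},E_{bc}]v=E_{ab}E_{bc}v=\pm E_{\bar c\bar b}E_{ab}v''=0.
\]

Suppose now that $v$ is $(2,3)$-highest, and let $v'=T_{12}v$, so that $E_{ab}v=\pm E_{\bar b\bar a}v'$. The operator $E_{\bar bc}$ commutes with $E_{ab}$ and $E_{\bar b\bar a}$, and it kills $v$. Hence $E_{\bar b\bar a}E_{\bar bc}v'=0$. The vector $E_{\bar bc}v'$ has weight $t_1+1$ at $\bar a$ and weight $t_2$ at $\bar b$, so it vanishes. Thus $v'$ is $(2,3)$-highest, and
\[
E_{ac}v=-E_{bc}E_{ab}v=\pm E_{\bar b\bar a}E_{bc}v'=0.\qedhere
\]
\end{proof}

\subsection{Any number of blocks}

\begin{theorem}\label{t:multilinear}
For every $\mu\in\ZZ^d$ we have $Z_\mu=W_\mu$. If all entries of $\mu$ are non-negative, then
\begin{equation}\label{eq:decomposition}
W_\mu\cong\bigoplus_\lambda V_{\lambda^{(2)}},
\end{equation}
where $\lambda$ runs over the partitions of $t_1+\dots+t_d$ that dominate the decreasing rearrangement of $\mu$.
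\end{theorem}
The decomposition \eqref{eq:decomposition} is known, see \cite{Abeasis, CM2, DCP}. We include it because it comes out of the same induction.
\begin{proof}
Both statements are trivial unless $\mu\in\{0,\dots,n\}^d$. On this finite set we use descending induction on $\sum t_i^2$, which increases when $\mu$ is replaced by $\mu^{ij}$ with $t_i\geq t_j$. We may assume $t_1\geq\dots\geq t_d$. Fix a partition $\nu$ from \eqref{eq:howe} with $|\nu|=2\sum t_i$, and denote $V_\nu$-isotypic components by a superscript $\nu$. We distinguish two cases.

Suppose first that $\nu_1+\dots+\nu_{2m}\neq2(t_1+\dots+t_m)$ for some $m<d$. We claim that $T=T_{m,m+1}$ is injective on $Z_\mu^\nu$. Let $v\in Z^\nu_\mu$ with $Tv=0$, so that $v$ is $(m,m+1)$-highest. By Lemma \ref{l:highest}, applied to the triples $(m,m+1,j)$, the vector $v$ is $(m,j)$-highest for every $j>m$. Applying it to the triples $(i,m,j)$, we see that $v$ is $(i,j)$-highest whenever $i\leq m<j$. In other words, $v$ is killed by the nilradical of the standard parabolic subalgebra with Levi factor $\gl_{2m}\oplus\gl_{2d-2m}$. The vectors of $U_\nu$ with this property form the irreducible module of highest weight $\nu$ over the Levi factor. On it, $E_{11}+\dots+E_{2m,2m}$ acts as $\nu_1+\dots+\nu_{2m}$. On $v$ this element acts as $2(t_1+\dots+t_m)$, so $v=0$.

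Put $\mu'=\mu^{m,m+1}$. By Proposition \ref{p:three}, the induction hypothesis and \eqref{eq:onto},
\[
T(Z_\mu^\nu)\subset Z_{\mu'}^\nu=W_{\mu'}^\nu=T(W_\mu^\nu).
\]
Since $T$ is injective, $Z_\mu^\nu=W_\mu^\nu\cong W_{\mu'}^\nu$. By induction, this module is zero unless $\nu=\lambda^{(2)}$ for some $\lambda$ dominating $\mu$, and it contains $V_\nu$ at most once.

Suppose now that $\nu_1+\dots+\nu_{2m}=2(t_1+\dots+t_m)$ for all $m$. No weight of $U_\nu$ has a larger partial sum than $\nu$, so each $E_{2m,2m+1}$ kills $Z_\mu^\nu$. Each $E_{2m-1,2m}$ does so by definition. Hence $Z_\mu^\nu$ consists of highest weight vectors for $\gl_{2d}$. By \eqref{eq:howe}, it is zero unless $\nu=\mu^{(2)}$, and then it is at most one copy of $V_\nu$. For $\nu=\mu^{(2)}$, take $X=\diag(y_1,\dots,y_n)$. The monomial $\prod_i(y_1\cdots y_{t_i})$ occurs in only one coordinate of $w_\mu(X)$, because $\{1,\dots,t\}$ has the smallest sum among $t$-element sets. So $W_\mu$ contains
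\[
\prod_{p=1}^{2d}\xi_{1p}\xi_{2p}\cdots\xi_{\nu_p\,p},
\]
which generates a copy of $V_\nu$. Thus $Z_\mu^\nu=W_\mu^\nu\cong V_\nu$.

It remains to see that $V_{\lambda^{(2)}}$ occurs in $W_\mu$ when $\lambda$ strictly dominates $\mu$ and $\lambda_1\leq n$. Covers in the dominance order are obtained by moving one box. So there are $i<j$ such that $\mu^{ij}$ is a partition dominated by $\lambda$. The claim follows by induction, since $W_\mu$ maps onto $W_{\mu^{ij}}$.
\end{proof}

\section{Calculation of defining ideals}

\subsection{Complete quadrics}
We now return to polynomial rings. It costs nothing to allow any list of sizes $s_1,\dots,s_r\in\{1,\dots,n\}$, with repetitions. Let $P$ be the $\ZZ^r$-graded polynomial ring with one set of variables $x^{(m)}_{I,J}$, $|I|=|J|=s_m$, for each $m$. Let $\II$ be the kernel of the map
\[
P\to\CC[X][z_1,\dots,z_r],\qquad x^{(m)}_{I,J}\mapsto\det(X_{I,J})\,z_m,
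\]
where $X$ is the generic symmetric matrix. For the list $1,\dots,n-1$ this is the ideal $\II_n$.

\begin{theorem}\label{t:generation}
The ideal $\II$ is generated by the forms \eqref{eq:L} in each set of variables and the forms \eqref{eq:Q} in each ordered pair of sets of variables, not necessarily distinct.
\end{theorem}
\begin{proof}
Let $\mathcal J$ be the ideal generated by these forms. By Lemma \ref{l:coordinates} and \eqref{eq:onto} we have $\mathcal J\subset\II$. Fix a multidegree $\mathbf a$ of total degree $d\geq1$. Choose a sequence $m_1,\dots,m_d$ in which each $m$ occurs $a_m$ times, and put $\mu=(s_{m_1},\dots,s_{m_d})$. Let $\varphi$ be a linear functional on $P_{\mathbf a}$ that vanishes on $\mathcal J_{\mathbf a}$. Define $v\in\Lambda_\mu$ by
\[
v(I_1,J_1;\dots;I_d,J_d)=\varphi\big(x^{(m_1)}_{I_1,J_1}\cdots x^{(m_d)}_{I_d,J_d}\big).
\]
Then $v\in Z_\mu$ by Lemma \ref{l:coordinates}, so $v\in W_\mu$ by Theorem \ref{t:multilinear}. This means that $\varphi$ is a linear combination of evaluations at the minors of symmetric matrices. Hence $\varphi$ vanishes on $\II_{\mathbf a}$, and $\mathcal J_{\mathbf a}=\II_{\mathbf a}$.
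\end{proof}

\begin{theorem}\label{t:minimal}
A minimal system of generators of $\II_n$ is given by bases of the following spaces:
\begin{enumerate}
\item for $1\leq t\leq n-1$, the linear forms $V^*_{(t+a,\,t-a)}$ with $2\leq a\leq t$ and $a$ even,
\item for $1\leq t<s\leq n-1$, the bilinear forms $V^*_{(s+a,\,s+b,\,t-b,\,t-a)}$ with $0\leq b<a\leq t$,
\item for $1\leq t\leq n-1$, the quadratic forms $V^*_{(t+a,\,t+b,\,t-b,\,t-a)}$ with $0\leq b<a\leq t$ and $a-b$ even.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{t:generation} we only need to look at total degrees one and two. Recall that $\ext^tV\otimes\ext^tV=\bigoplus_{a=0}^tV_{(t+a,t-a)}$, and that the flip of the factors acts on the $a$-th summand by $(-1)^a$. Since $W_{(t)}\cong V_{(t,t)}$, this gives the linear forms. Modulo them, the variables of the $t$-th factor span $V_{(t,t)}^*$. For $s\geq t$, the Littlewood--Richardson rule gives
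\[
V_{(s,s)}\otimes V_{(t,t)}=\bigoplus_{0\leq b\leq a\leq t}V_{(s+a,\,s+b,\,t-b,\,t-a)}.
\]
By \eqref{eq:decomposition}, $W_{(s,t)}$ is the sum of the terms with $a=b$. This settles the case $s>t$.

For $s=t$ we must select the summands in the symmetric square. Let $f_a$ be a highest weight vector of $V_{(t+a,t-a)}\subset\ext^tV\otimes\ext^tV$. Regard it as an element of degree one in the homogeneous coordinate ring of the product of two Grassmannians. This ring is a domain, and its part of degree two is $V_{(t,t)}\otimes V_{(t,t)}$. So $f_af_b$ is a highest weight vector of the summand indexed by $(a,b)$, and the flip acts on it by $(-1)^{a+b}$.
\end{proof}

\begin{example}
For $n=4$ we get one linear form, and $64$, $15$, $20$, $64$ quadrics for $(s,t)=(2,1)$, $(3,1)$, $(2,2)$, $(3,2)$ respectively. These are the $164$ generators found in \cite{BFS}. For $n=5$ we get $10$ linear forms and $2477$ quadrics, distributed as follows:
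\[
\begin{array}{c|cccccccc}
(s,t)&(2,1)&(3,1)&(4,1)&(2,2)&(3,2)&(4,2)&(3,3)&(4,3)\\ \hline
\text{quadrics}&280&175&24&210&1123&175&210&280
\end{array}
\]
\end{example}

Let $I_t\subset\CC[X]$ be the ideal of $t$-minors. We grade Rees algebras so that the entries of $X$ and the generators attached to minors all have degree one.

\begin{corollary}\label{c:rees}
The algebras $A_t$ and all multi-Rees algebras $\CC[X][I_{s_1}z_1,\dots,I_{s_r}z_r]$ are quadratic.
\end{corollary}
\begin{proof}
Apply Theorem \ref{t:generation} to the lists $(t)$ and $(1,s_1,\dots,s_r)$. In the second case, the exponent of the variable $z$ attached to the first entry is determined by the degree in $X$ and the other exponents. So setting this variable equal to $1$ does not change the kernel.
\end{proof}

\begin{corollary}\label{c:nef}
For every nef line bundle $L$ on $\CQ(V)$, the ring $\bigoplus_{m\geq0}H^0(\CQ(V),L^{\otimes m})$ is quadratic.
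\end{corollary}
\begin{proof}
Let $L_t$ be the pullback of $\mathcal O(1)$ from the $t$-th factor. The nef line bundles are the products $\bigotimes_t L_t^{\otimes a_t}$ with all $a_t\geq0$, and $H^0(\CQ(V),L_t)$ is spanned by the $t$-minors, see \cite{DCP, Massarenti}. By the main theorem of \cite{CM2}, multiplication of sections of any two such bundles is surjective. Hence our ring is $\bigoplus_m(P/\II_n)_{m\mathbf a}$ for some $\mathbf a$.

The Segre--Veronese ring $\bigoplus_mP_{m\mathbf a}$ is quadratic. Let $f$ be a generator of $\II_n$ from Theorem \ref{t:generation}, of multidegree $\mathbf b\leq m\mathbf a$, where $m\geq2$. As $\mathbf b$ has total degree at most two, we have $\mathbf b\leq2\mathbf a$. Thus $fP_{m\mathbf a-\mathbf b}=(fP_{2\mathbf a-\mathbf b})P_{(m-2)\mathbf a}$, and the ideal $\bigoplus_m(\II_n)_{m\mathbf a}$ is generated in degrees $m\leq2$.
\end{proof}

\subsection{Chow forms of quadrics}
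Let $1\leq t\leq n-2$. A matrix $X\in S^2V$ of rank $t+1$ is a non-degenerate element of $S^2U$ for a unique subspace $U\subset V$ of dimension $t+1$. Its inverse defines a smooth quadric of dimension $t-1$ in $\PP(U)$. The subspace cut out by independent linear forms $f_1,\dots,f_t$ meets this quadric exactly when $\det(X(f_i,f_j))=0$. So $\ext^tX$ is the Chow form of the quadric. Let $\mathcal C_t\subset\PP(V_{(t,t)})$ be the closure of the set of these Chow forms.

We use the multiplicity-free decomposition $\CC[X]=\bigoplus_\lambda M_\lambda$, where $M_\lambda\cong V^*_{\lambda^{(2)}}$ is generated by the product of the leading principal minors of sizes $\lambda_1,\lambda_2,\dots$, see \cite{Abeasis}. By \eqref{eq:decomposition}, $(A_t)_d$ is the sum of the $M_\lambda$ over the partitions $\lambda$ of $td$ with at most $d$ parts.

\begin{lemma}\label{l:pieri}
If $n\geq\lambda_1\geq\kappa_1\geq\lambda_2\geq\kappa_2\geq\cdots$ and $|\lambda|=|\kappa|+t$, then $M_\lambda\subset M_\kappa\cdot M_{(t)}$.
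\end{lemma}
\begin{proof}
The invariants of the orthogonal group in $M_\kappa$ are spanned by the zonal polynomial of the conjugate partition $\kappa'$, evaluated at the eigenvalues of $X$ \cite[VII.3]{Macdonald}. For $M_{(t)}$ this is the $t$-th elementary symmetric polynomial. By the Pieri rule for Jack polynomials \cite[VI.6 and VI.10]{Macdonald}, their product contains the zonal polynomial of $\lambda'$ with a non-zero coefficient whenever $\lambda'/\kappa'$ is a vertical strip of size $t$. So the $\GL(V)$-module $M_\kappa M_{(t)}$ has a non-zero projection to $M_\lambda$. As the decomposition is multiplicity-free, it contains $M_\lambda$.
\end{proof}

\begin{theorem}\label{t:chow}
The prime ideal of $\mathcal C_t$ in $\Sym(V_{(t,t)}^*)$ is minimally generated by the quadrics
\[
V^*_{(t+a,\,t+b,\,t-b,\,t-a)}\qquad\text{with }0\leq b\leq a\leq t,\ a\geq2,\ a-b\text{ even},
\]
and one copy of $V^*_{(t+2,\,t+2,\,t-1,\,t-1,\,t-1,\,t-1)}$ in degree three.
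\end{theorem}
\begin{proof}
By Theorem \ref{t:minimal}, the quadrics with $a>b$ minimally define $A_t$. The ideal $\mathfrak p$ of $\mathcal C_t$ in $A_t$ consists of the functions vanishing on matrices of rank $t+1$. It is therefore the sum of the $M_\lambda\subset A_t$ with $\lambda_1\geq t+2$. In degree one it is zero. In degree two it is the sum of the $M_{(t+a,t-a)}$ with $a\geq2$, which gives the quadrics with $a=b$.

Let $d\geq3$ and $0\neq M_\lambda\subset\mathfrak p_d$. Consider the sequences $\kappa=(\kappa_1,\dots,\kappa_{d-1})$ with $\lambda_i\geq\kappa_i\geq\lambda_{i+1}$ and $\kappa_1\geq t+2$. Their sums take every integer value from
\[
td-\lambda_1+\max(0,\,t+2-\lambda_2)\qquad\text{to}\qquad td-\lambda_d.
\]
We have $\lambda_d\leq t$. So if $\lambda_1+\lambda_2\geq2t+2$, this range contains $t(d-1)$, and Lemma \ref{l:pieri} gives $M_\lambda\subset\mathfrak p_{d-1}(A_t)_1$. Otherwise $\lambda_2\leq t-1$, and
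\[
td=|\lambda|\leq2t+1+(d-2)(t-1)=td+3-d.
\]
This forces $d=3$ and $\lambda=(t+2,t-1,t-1)$.

This last module is not generated in degree two. Indeed, suppose $M_\lambda\subset M_\kappa M_{(t)}$. Then $V_{\lambda^{(2)}}$ occurs in $V_{\kappa^{(2)}}\otimes\ext^tV\otimes\ext^tV$, and the usual Pieri rule gives $\lambda_3\leq\kappa_2$. This fails for $\kappa=(t+a,t-a)$ with $a\geq2$.
\end{proof}

\begin{example}
For conics in $\PP^3$ we recover the $20+1$ quadrics and $35$ cubics of \cite{BKLS}. The variety of Chow forms of conics in $\PP^4$ lies in $\PP^{49}$, and its ideal is minimally generated by $210+15$ quadrics and $875$ cubics.
\end{example}

\subsection{Higher syzygies}
We finish by showing that the two usual strengthenings of quadratic generation fail.

\begin{proposition}\label{p:koszul}
Let $2\leq t\leq n-2$ and $S=\Sym(V_{(t,t)}^*)$. Then $A_t$ is not Koszul, and $\Tor_2^S(A_t,\CC)$ is non-zero in degree four.
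\end{proposition}
\begin{proof}
Refine the grading by recording the number $m_\alpha$ of occurrences of each index $\alpha$ in a product of minors. In degree $d$ we have $0\leq m_\alpha\leq2d$. Keep only the terms of the Hilbert series with $m_\alpha=2d$ for $\alpha\leq t-2$ and $m_\alpha=0$ for $\alpha>t+2$. This operation is multiplicative on series supported in the above range. On the character of $V_{\lambda^{(2)}}$ it removes $t-2$ boxes from each of the $2d$ columns and leaves four variables. So it turns the series of $A_t$ and $S$ into those for $n=4$, $t=2$. The argument below uses only these series, hence we may assume $n=4$ and $t=2$.

Let $h(x,y)=h_0(x)+h_1(x)y+\cdots$ be the Hilbert series of $A_2$, where $x$ records $d$ and $y$ records $2d-m_1$. Write $V=\CC e_1\oplus V'$. By the branching rule, the part of $V_{\lambda^{(2)}}$ with given $m_1$ is the sum of the $V'_\rho$, where $\rho$ is obtained by removing one box from each of $m_1$ columns. For $m_1=2d$, summing over $\lambda$ gives $S^d(S^2V')$. For $m_1=2d-1$, one box is put back in one of the first $2d$ columns. By the Pieri rule, this gives all summands of $S^d(S^2V')\otimes V'$ except $S^{2d+1}V'$. Therefore
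\[
h_0=\frac1{(1-x)^6},\qquad h_1=\frac3{(1-x)^6}-\frac{3+x}{(1-x)^3}=\frac{8x-6x^2+x^4}{(1-x)^6}.
\]
If $A_2$ were Koszul, then $1/h(-x,y)$ would be the Poincar\'e series of the residue field, and would have non-negative coefficients. But its coefficient of $y$ is $(8x+6x^2-x^4)(1+x)^6$, which contains the term $-x^{10}$.

The alternating sum of the Hilbert series of the modules $\Tor_i^S(A_2,\CC)$ is
\[
h(x,y)\,(1-x)^6(1-xy)^8(1-xy^2)^6.
\]
Its coefficient of $y$ is $-6x^2+x^4$. So $\Tor_i^S(A_2,\CC)$ is non-zero in degree four for some even $i>0$. This module vanishes in degrees at most $i$, hence $i=2$.
\end{proof}

\end{document}
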